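\documentclass[12pt]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,parsep=0pt,topsep=2pt}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{claim}{Claim}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Later}{Later}

\title{Graph codes for spanning trees of arbitrary maximum degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a tree $T$ on $n$ vertices, let $M(T)$ be the largest size of a family
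of graphs on a common $n$-set in which the symmetric difference of any two
members contains a copy of $T$. Alon, Gujgiczer, K\"orner, Milojevi\'c, and
Simonyi showed that $M(T)$ is $n$ or $n+1$ for the star, whereas it is
$2^{n-1}$ for infinitely many paths. They asked for which trees $M(T)$
grows linearly. We prove that this happens only for the star and the star
with one subdivided edge, and that all other trees satisfy
$M(T)=\Omega(n^{3/2})$. More generally, every tree satisfies
$\log M(T)=\Theta\big(d\log(2n/d)\big)$, where $d=n-\Delta(T)$.

We also study when the trivial upper bound $2^{n-1}$ is approached. We show
that $M(T)=2^{n-o(n)}$ if and only if $\Delta(T)\le(\frac12+o(1))n$, and
that $M(T)=2^{n-1}$ whenever $n$ is large and $\Delta(T)\le\xi n/\log n$
for a suitable constant $\xi>0$.
\end{abstract}

\section{Introduction}

A classical binary code is a set of words any two of which differ in many
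positions. If the positions are the edges of a complete graph, then the
words are graphs, and one can ask instead that any two of them differ in a
prescribed \emph{structure}. The systematic study of such \emph{graph codes}
was started by Alon, Gujgiczer, K\"orner, Milojevi\'c, and
Simonyi~\cite{AGKMS} and has since developed in several directions (see
e.g.~\cite{AlonCodes,AlonConn,BGMW} and the survey~\cite{AlonSurvey}).

The most basic global requirement is that every difference be connected,
that is, contain some spanning tree. The largest such code on $n$ vertices
has $2^{n-1}$ members~\cite{AGKMS}. Much less is known when the spanning
tree is specified in advance. The two cases treated in~\cite{AGKMS}, the
path and the star, have answers that are exponentially far apart. In this
paper we treat all trees, and show that the size of the largest code is
governed by the maximum degree.

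\paragraph{Codes for spanning trees.}

We identify graphs on $V=[n]$ with their edge sets and write $G+G'$ for the
symmetric difference. Let $\cT$ be a non-empty family of $n$-vertex trees.
A family $\cC$ of graphs on $V$ is a \emph{$\cT$-code} if $G+G'$ contains a
copy of a member of $\cT$ for all distinct $G,G'\in\cC$. We denote the
largest size of a $\cT$-code by $M(\cT)$, and write $M(T)$ when
$\cT=\{T\}$. It is easy to see that $M(\cT)\le2^{n-1}$.

\begin{thm}[Alon, Gujgiczer, K\"orner, Milojevi\'c, Simonyi~\cite{AGKMS}]
\label{thm:AGKMS}
If $T$ is the $n$-vertex star, then $M(T)\in\{n,n+1\}$. If $T$ is the
$n$-vertex path, and $n=p$ or $n=2p-1$ for an odd prime $p$, then
$M(T)=2^{n-1}$.
\end{thm}

These authors asked for which sequences of trees, or of families of trees,
the largest code grows only linearly with $n$ \cite[Problem~3]{AGKMS}. Bai,
Gao, Ma, and Wu~\cite{BGMW} gave a partial answer for the family $\cT_\ell$
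of all $n$-vertex trees with exactly $\ell$ leaves. They proved that
$M(\cT_\ell)\ge2^{n-2}$ for infinitely many $n$ and all
$3\le\ell\le\frac{n-1}{12\log_2n}+2$. Under further conditions on $n$ they
obtained an exponential bound for $\ell\le(n+9)/6$. Our first result solves
the problem completely.

\begin{thm}[Linear growth]\label{thm:linear}
There are $c>0$ and $n_0$ such that the following holds for every non-empty
family $\cT$ of trees on $n\ge n_0$ vertices. If all members of $\cT$ have
maximum degree at least $n-2$, then
\[ cn\le M(\cT)\le2500\,n\,. \]
Otherwise $M(\cT)\ge n^{3/2}/64$.
\end{thm}

Thus only two trees have linear growth, namely the star and the star with
one subdivided edge. The next theorem describes the whole transition from
the star to the path, up to a constant factor in the exponent.

\begin{thm}[General growth]\label{thm:order}
There are $c>0$ and $n_0$ such that every tree $T$ with $n\ge n_0$ vertices
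and maximum degree $n-d$ satisfies
\[ (2n/d)^{cd}\le M(T)\le(2n/d)^{3d}\,. \]
\end{thm}

In particular, $M(T)$ is polynomial if and only if $\Delta(T)=n-O(1)$, and
exponential if and only if $\Delta(T)=n-\Omega(n)$. Within the exponential
range there is a sharp threshold at degree $n/2$.

\begin{thm}[Asymptotically optimal codes]\label{thm:rate}
For every $\eps>0$ there are $\gamma>0$ and $n_0$ such that for every
$n\ge n_0$ there is an $\F_2$-vector space of graphs on $V$, of dimension at
least $(1-\eps)n$, in which each non-zero member contains every $n$-vertex
tree of maximum degree at most $(\frac12+\gamma)n$.

Conversely, if $\gamma>0$ and $\Delta(T)\ge(\frac12+\gamma)n$, then
$M(T)\le1+n2^{n-1}e^{-2\gamma^2n}$.
\end{thm}

Hence $M(T)=2^{n-o(n)}$ if and only if $\Delta(T)\le(\frac12+o(1))n$. This
covers the balanced double star, for which every difference has to be
dominated by a single edge. For smaller degrees we find the exact value.

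\begin{thm}[Optimal codes]\label{thm:exact}
There are $\xi>0$ and $n_0$ such that for every $n\ge n_0$ there is an
$\F_2$-vector space of graphs on $V$, of dimension $n-1$, in which each
non-zero member contains every $n$-vertex tree $T$ with
$\Delta(T)\le\xi n/\log n$. In particular, $M(T)=2^{n-1}$ for all these
trees.
\end{thm}

We do not know whether the degree bound in Theorem~\ref{thm:exact} can be
raised to a linear one, or whether the exponent $3/2$ in
Theorem~\ref{thm:linear} is best possible. Our proof gives the exponent~$2$
for all but one of the trees with $\Delta(T)\le n-3$.

\paragraph{Applications.}

Bai, Gao, Ma, and Wu~\cite{BGMW} asked for the precise value of
$M(\cT_\ell)$. Their construction, like the one for the path in
Theorem~\ref{thm:AGKMS}, needs a perfect $1$-factorisation of $K_{n+1}$.
Theorem~\ref{thm:exact} gives the answer for all large $n$ and all but
$O(\log n)$ values of $\ell$.

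\begin{thm}\label{thm:leaves}
There are $C$ and $n_0$ such that $M(\cT_\ell)=2^{n-1}$ whenever $n\ge n_0$
and $2\le\ell\le n-C\log n$.
\end{thm}

Our bounds also show that every positive integer occurs as an exponent of
polynomial growth, already among double stars.

\begin{thm}\label{thm:poly}
Fix $t\ge0$. If an $n$-vertex tree $T$ has a vertex of degree $n-1-t$ that
is at distance at most two from all other vertices, then
$M(T)=n^{\lfloor t/2\rfloor+1+o(1)}$.
\end{thm}

\paragraph{Methods.}

For trees with a vertex of very large degree we combine two constructions
from~\cite{AGKMS}, the code for the star and the code formed by all cuts.
The linear upper bound in Theorem~\ref{thm:linear} is a density increment
argument. It rests on a lemma which says that a subset of the hypercube can
have many edges only because of subsets that are large compared to their
dimension.

For Theorem~\ref{thm:exact} we follow an idea from Alon's work on
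connectivity codes~\cite{AlonConn}. We assign random vectors to the edges
and adjust a few of them, so that the vectors at each vertex form a basis.
Every non-zero codeword then resembles a random graph, apart from a bounded
number of vertices. We cover these by hand and finish with the Blow-up Lemma
for arrangeable graphs of B\"ottcher, Kohayakawa, Taraz, and
W\"urfl~\cite{BKTW}.

Random graphs have no dominating sets of bounded size, so
Theorem~\ref{thm:rate} requires a different code. We build one in which
every non-zero codeword has linearly many dominating edges and is otherwise
sufficiently random. To embed a tree we remove a few of its vertices, map
them to reserved sets, and assemble the remaining small components from
perfect matchings. This way of assembling a tree goes back to Koml\'os,
S\'ark\"ozy, and Szemer\'edi~\cite{KSS}; see also Kathapurkar and
Montgomery~\cite{KM}.

\paragraph{Structure.}

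Section~\ref{sec:prelim} collects notation and tools.
Section~\ref{sec:high} contains the constructions for large maximum degree.
We prove Theorem~\ref{thm:exact} in Section~\ref{sec:exact} and the first
part of Theorem~\ref{thm:rate} in Section~\ref{sec:rate}. In
Section~\ref{sec:opt} we establish the upper bounds and complete the proofs
of Theorems~\ref{thm:linear}, \ref{thm:order} and~\ref{thm:rate}. The two
applications are derived in Section~\ref{sec:appl}.

\section{Notation and preliminaries}\label{sec:prelim}

Logarithms without a subscript are natural, and $n$ is always assumed to be
sufficiently large. A vertex $v$ \emph{misses} $u$ in a graph if $u\ne v$
and $uv$ is not an edge. For $Z\subseteq C\subseteq V$ we write
$\partial_CZ$ for the complete bipartite graph between $Z$ and
$C\setminus Z$, and we set $\partial Z:=\partial_VZ$. Note that
$\partial_CZ+\partial_CZ'=\partial_C(Z\triangle Z')$.

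The \emph{row} of a graph $G$ at $v$ is the indicator vector
$r_v(G)\in\F_2^{V\setminus\{v\}}$ of $N_G(v)$. The all-ones vector is
denoted by $\one$. A graph with a spanning tree has no isolated vertex,
which gives the following.

\begin{fact}\label{fact:rows}
For every $v\in V$ the map $r_v$ is injective on every $\cT$-code. In
particular, $M(\cT)\le2^{n-1}$.
\end{fact}

\subsection{Trees}

\begin{lem}\label{lem:tree}
Let $T$ be a tree on $n$ vertices.
\begin{enumerate}[label=(\roman*)]
\item For every $K\ge1$ one can delete at most $n/K$ vertices so that all
  remaining components have at most $K$ vertices.
\item Every $S_0\subseteq V(T)$ lies in a set $S$ with $|S|\le3|S_0|$ such
  that each vertex outside $S$ has at most one neighbour in $S$, and no two
  adjacent vertices outside $S$ both have a neighbour in $S$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), root $T$. Repeatedly delete a deepest vertex whose subtree has more
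than $K$ vertices, and set the rest of this subtree aside. For (ii), start
with $S=S_0$. While one of the conditions fails, add the one or two
offending vertices to $S$. As $T$ is acyclic, each such step decreases the
number of components of $T[S]$.
\end{proof}

\begin{thm}[Bollob\'as, Guy~\cite{BG}]\label{thm:BG}
Every tree $T$ on $n\ge3\Delta(T)-8$ vertices has a proper $3$-colouring
whose classes differ in size by at most one.
\end{thm}

\subsection{The Blow-up Lemma}

A pair $(A,B)$ of disjoint vertex sets is \emph{$\eps$-regular} if the
densities of $(A,B)$ and $(A',B')$ differ by at most $\eps$ whenever
$A'\subseteq A$ and $B'\subseteq B$ satisfy $|A'|\ge\eps|A|$ and
$|B'|\ge\eps|B|$. Forests are $1$-arrangeable, and the next statement is the
case $a=1$, $R=K_r$ of \cite[Theorem~5]{BKTW}. The fact that the embedding
respects the partitions is part of its construction in
\cite[Section~4.4]{BKTW}.

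\begin{thm}[B\"ottcher, Kohayakawa, Taraz, W\"urfl~\cite{BKTW}]
\label{thm:blowup}
For all $r,\kappa\in\mathbb N$ and $\delta>0$ there are $\eps,\xi'>0$ and
$n_0$ with the following property. Let $F$ be a forest on $n\ge n_0$
vertices with $\Delta(F)\le\xi'n/\log n$, partitioned into stable sets
$Y_1,\dots,Y_r$ with $|Y_i|\le\kappa|Y_j|$ for all $i,j$. Let $G$ be a graph
with a vertex partition $V_1,\dots,V_r$ such that $|V_i|=|Y_i|$, all pairs
$(V_i,V_j)$ with $i\ne j$ are $\eps$-regular, and any two vertices outside
$V_i$ have at least $\delta|V_i|$ common neighbours in $V_i$, for every $i$.
Then there is an embedding of $F$ into $G$ that maps each $Y_i$ onto $V_i$.
\end{thm}

\subsection{Concentration and flows}

We use Hoeffding's inequality~\cite{Hoeffding}. If $X$ is a sum of
independent random variables with values in intervals of lengths $c_i$, then
each of the events $X\ge\mathbb EX+\lambda$ and $X\le\mathbb EX-\lambda$ has
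probability at most $\exp(-2\lambda^2/\sum c_i^2)$. The same bound holds for
sampling without replacement.

We also need two standard consequences of the max-flow min-cut theorem.
First, suppose that amounts $d_i$ are to be distributed over sets $A_i$ of
points with given capacities. This is possible if, for every index set $J$,
the capacity of $\bigcup_{i\in J}A_i$ is at least $\sum_{i\in J}d_i$.
Second, the entries of a real matrix with integer row and column sums can be
rounded up or down to integers without changing these sums.

\section{Trees with a vertex of large degree}\label{sec:high}

In this section $T$ is an $n$-vertex tree and $x$ is a vertex of maximum
degree $n-1-t$. Let $\overline N$ be the set of the $t$ vertices missed by
$x$, and let $\alpha$ be the largest size of a stable subset of
$\overline N$. Since $T$ is bipartite, $\alpha\ge t/2$.

\begin{lem}\label{lem:hub}
Let $D$ be a graph on $V$, let $C\subseteq V$ be such that $D[C]$ contains
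$K_{t,t}$, and let $v\in V\setminus C$. Suppose that the set $Y$ of vertices
missed by $v$ is disjoint from $C$ and completely joined to $C$. If $D[Y]$
contains a spanning copy of $T[I]$ for some $I\subseteq\overline N$, then
$D$ contains $T$. In particular, this is the case if $|Y|\le\alpha$.
\end{lem}

\begin{proof}
Let $F$ be the union of the non-trivial components of $T-x$. It contains
$\overline N$ and has $t$ edges, so both of its colour classes have at most
$t$ vertices. Map $x$ to $v$, $I$ onto $Y$, and $F-I$ into the copy of
$K_{t,t}$. The remaining vertices of $T$ are leaves attached to $x$, and the
remaining vertices of $D$ are neighbours of $v$.
\end{proof}

Both of our constructions use a variant of the star code from~\cite{AGKMS}.
Identify a set $A\subseteq V$ of size $2m$ with $\Z_m\times\{0,1\}$. For
$v=(c,i)\in A$ let $M_v$ be the matching on $\Z_m$ formed by the pairs
$b\ne b'$ with $b+b'=c$. For $v\notin A$ let $M_v$ be empty. For every pair
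$uv$ that meets $A$, fix a proper colouring $f_{uv}\colon\Z_m\to\{0,1\}$ of
the bipartite graph $M_u\cup M_v$. For $b\in\Z_m$ let $S_b$ consist of those
pairs $uv$ with $f_{uv}(b)=1$. Then all edges of $S_b$ meet $A$, and
\begin{equation}\label{eq:star}
  \text{for $b\ne b'$, both $(b+b',0)$ and $(b+b',1)$ have degree $n-1$ in
  $S_b+S_{b'}$.}
\end{equation}

\begin{prop}\label{prop:lower}
Let $0<\gamma<\frac12$, $\beta=\gamma^2/10$ and $m=\lfloor\beta n\rfloor$.
If $t\le(\frac12-\gamma)n$, then
\[ M(T)\ge m\sum_{i\le\alpha/2}\binom mi\,. \]
\end{prop}

\begin{proof}
Partition $V$ into $A$, $B$ and $C$ with $|A|=2m$ and $|B|=m$. For each
$b\in\Z_m$ and each $Z\subseteq B$ with $|Z|\le\alpha/2$, choose a uniformly
random set $X_{b,Z}\subseteq C$. We have $|C|/2-t\ge\gamma n/2$. So the
symmetric difference of two of these sets has size outside $[t,|C|-t]$ with
probability at most $2e^{-\gamma^2n/2}$. There are at most
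$16^m\le e^{0.3\gamma^2n}$ pairs, and hence we can fix a choice for which
this never happens. Define
\[ G(b,Z):=S_b+\partial Z+\partial_CX_{b,Z}\,. \]
Let $D=G(b,Z)+G(b',Z')$ with $(b,Z)\ne(b',Z')$. Then $D[C]$ contains
$K_{t,t}$. The set $Z\triangle Z'$ has size at most $\alpha$ and is
completely joined to $C$. If $b\ne b'$, then $(b+b',0)$ misses exactly
$Z\triangle Z'$ by~\eqref{eq:star}. If $b=b'$, then any vertex of
$Z\triangle Z'$ misses exactly the other vertices of this set. In both cases
Lemma~\ref{lem:hub} applies.
\end{proof}

This bound is at least quadratic when $\alpha\ge2$. The only tree with
$t\ge2$ and $\alpha<2$ is the one in which $\overline N$ consists of two
adjacent vertices. It needs a separate argument.

\begin{prop}\label{prop:broom}
If $t=2$, then $M(T)\ge n^{3/2}/64$.
\end{prop}

\begin{proof}
Choose a prime $q$ with $\sqrt n/4\le q\le\sqrt n/2$ and set $m=q^2$.
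Partition $V$ into $A$, $B$ and $C$ with $|A|=2m$ and $B=\F_q^2$, so that
$|C|\ge n/4$. Let $W_b$, for $b\in\Z_m$, be the non-vertical lines in $B$.
For $b\in\Z_m$ and $w\in W_b$ choose, as before, sets $X_{b,w}\subseteq C$
whose pairwise symmetric differences have size in $[2,|C|-2]$.

Fix linear orders of $B$ and of $\Z_m$. Let $E_b$ consist of all pairs in
$B$ whose smaller element lies on $W_b$. Let $E'_b$ consist of one edge for
each $b'>b$ such that $W_{b'}$ meets $W_b$, joining $(b+b',1)$ to the common
point of these lines. For $w\in W_b$ define
\[ G(b,w):=S_b+\partial\{w\}+\partial_CX_{b,w}+E_b+E'_b\,. \]
Let $D=G(b,w)+G(b',w')$ with $(b,w)\ne(b',w')$. Then $D[C]$ contains
$K_{2,2}$. If $w=w'$, then $(b+b',0)$ misses no vertex. If $w\ne w'$, then
$w$ and $w'$ are completely joined to $C$, and there are three cases.
\begin{itemize}
\item If $b=b'$, then $w$ misses only $w'$.
\item If $b\ne b'$ and one of $w,w'$ lies on both lines, then the only edge
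  of $E'_b+E'_{b'}$ at $(b+b',1)$ goes to that point. Hence $(b+b',1)$
  misses only the other one of $w,w'$.
\item Otherwise each of $w,w'$ lies on exactly one of the two lines. So
  $ww'$ is an edge of $E_b+E_{b'}$, and therefore of $D$. The vertex
  $(b+b',0)$ misses exactly $w$ and $w'$.
\end{itemize}
Lemma~\ref{lem:hub} applies in every case, and thus
$M(T)\ge q^3\ge n^{3/2}/64$.
\end{proof}

\section{Optimal codes}\label{sec:exact}

\subsection{The code}

Call a triple $(u,a,b)$ of distinct vertices of a graph on $V$ \emph{poor}
if $\deg(u)\ge n/25$ but $u$, $a$ and $b$ have fewer than $n/200$ common
neighbours. Set $p_0:=10^5$.

\begin{lem}\label{lem:exactcode}
There is a linear map $s\mapsto D(s)$ from $\F_2^{n-1}$ to the graphs on $V$
such that $D(s)$ has the following properties for every $s\ne0$.
\begin{enumerate}[label=(\alph*)]
\item No vertex is isolated, and at most one vertex has degree less than
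  $n/25$.
\item All disjoint $X,Y\subseteq V$ satisfy
  $\big|e(X,Y)-\frac12|X||Y|\big|\le n^{5/3}$.
\item There are no $p_0$ poor triples $(u_i,a_i,b_i)$ in which the vertices
  $a_i,b_i$ are distinct from each other and from all the $u_j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P$ be a $d$-regular graph on $V$ with $d=2\lceil\log_2n\rceil$. Give
all pairs $uv$ independent uniformly random vectors $f_{uv}\in\F_2^{n-1}$,
and let $D^*(s):=\{uv:\langle f_{uv},s\rangle=1\}$. With probability at least
$1-n2^{-d}$, for every $v$ the $n-1-d$ vectors $f_{uv}$ with $uv\notin P$
are linearly independent.

In this event we erase the vectors on $P$ and choose them anew, one at a
time. When we treat $uv$, the vectors present at $u$ span a proper subspace,
and so do those at $v$. Two proper subspaces cannot cover $\F_2^{n-1}$, so
we can take $f_{uv}$ outside both. In the end the vectors at each vertex
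form a basis. Define $D(s)$ like $D^*(s)$, using the new vectors. For
$s\ne0$ it has no isolated vertex, and it differs from $D^*(s)$ in at most
$d$ edges at each vertex.

For fixed $s\ne0$ the graph $D^*(s)$ is distributed as $G(n,\frac12)$. It
suffices to show that a failure of any remaining property forces an event of
probability $o(2^{-n})$ for $D^*(s)$.

If (a) fails, then in $D^*(s)$ two vertices have at most $(n-2)/20$
neighbours each among the other vertices. This has probability at most
$n^2e^{-0.81(n-2)}$. If (b) fails, then $D^*(s)$ has a deviation of at least
$n^{5/3}/2$, which has probability at most $2\cdot4^ne^{-n^{4/3}/2}$.

For (c), fix the triples and expose the edges of $D^*(s)$ at the vertices
$u_i$. Let $N_i$ be the set of neighbours of $u_i$ outside all the triples.
We may assume that $|N_i|\ge n/26$ for all $i$. The numbers of common
neighbours of $a_i$ and $b_i$ in $N_i$ are independent binomial variables
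with means at least $n/104$. Each is below $n/150$ with probability at most
$e^{-n/p_0}$. So the total probability is at most $n^{3p_0}e^{-n}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $D$ satisfy (a)--(c) and let $\Delta:=\Delta(T)\le\xi n/\log n$. By
Lemma~\ref{lem:exactcode} and Fact~\ref{fact:rows} it is enough to find an
embedding $\varphi$ of $T$ into $D$.

\smallskip
\textbf{Exceptional vertices:}
Let $v_0$ be a vertex of minimum degree and let $u_0$ be a neighbour of
$v_0$. Take a maximal family of disjoint poor triples, and a maximal family
of disjoint pairs $\{a,b\}$ such that $(u_0,a,b)$ is poor. Let
$B=\{u_0,v_0,v_1,\dots,v_p\}$ consist of $u_0$, $v_0$ and all vertices in
these two families. By (c) we have $p\le5p_0$. By (a) and maximality,
\begin{equation}\label{eq:triples}
  |N(u)\cap N(a)\cap N(b)|\ge n/200
\end{equation}
for all distinct $u\in\{u_0\}\cup(V\setminus B)$ and $a,b\in V\setminus B$.

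\smallskip
\textbf{Covering $B$:}
Let $y_0$ be an end of a longest path in $T$ and let $x_0$ be its neighbour.
At most $2\Delta+1$ vertices lie within distance two of $x_0$. The same is
true for every vertex of degree at most two, and there are at least $n/2$
such vertices. So we can choose $y_1,\dots,y_p$ of degree at most two such
that $x_0,y_1,\dots,y_p$ have pairwise distances at least three. Apply
Lemma~\ref{lem:tree}(ii) to the set formed by $y_0,\dots,y_p$ and their
neighbours. We obtain a set $X$ with $|X|\le9p+6$.

Set $\varphi(x_0):=u_0$ and $\varphi(y_i):=v_i$ for $0\le i\le p$. Every
other vertex of $X$ is adjacent to at most one of these vertices, and not to
$y_0$. By (a) it therefore has a set of at least $n/26$ candidate images in
$V\setminus B$. By (b), if $|Y|=\Omega(n)$ then only $o(n)$ vertices have
fewer than $|Y|/3$ neighbours in $Y$. We embed the remaining vertices of $X$
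one at a time. Each goes to an unused candidate that is adjacent to at least
a third of every current candidate set, and we then restrict the candidate
sets of its neighbours to the neighbourhood of this image. As $|X|$ is
bounded, this embeds $T[X]$. Let
$V':=V\setminus\varphi(X)\subseteq V\setminus B$.

\smallskip
\textbf{Completing the embedding:}
Put $X':=X\setminus\{y_0,\dots,y_p\}$, $q:=|X'|$ and
$\ell:=\lfloor n/(10^4q)\rfloor$. Every vertex of $T-X$ has at most one
neighbour in $X$, and this neighbour lies in $X'$. Colour $T$ as in
Theorem~\ref{thm:BG}. For each $x\in X'$ and each colour $i$ choose a set
$Y_{x,i}$ of $\ell$ vertices of colour $i$ in $T-X$ that contains all
neighbours of $x$ of this colour in $T-X$. Since $\Delta\le\ell$, we can
choose these sets disjoint. Let $Y_1,Y_2,Y_3$ be the remainders of the three
colour classes in $T-X$. Each has at least $n/4$ vertices.

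One after another, let $V_{x,i}$ be a uniformly random $\ell$-subset of the
unused part of $N(\varphi(x))\cap V'$. Split the rest of $V'$ uniformly at
random into $V_1,V_2,V_3$ with $|V_i|=|Y_i|$. The sets $V_{x,i}$ use at most
$3n/10^4$ vertices. Hence, by~\eqref{eq:triples}, any two vertices of $V'$
have at least $n/250$ common neighbours in each set from which we sample.
So with high probability any two vertices of $V'$ have at least $|W|/300$
common neighbours in each of the $3q+3$ parts $W$. By (b), all pairs of
parts are $o(1)$-regular.

We apply Theorem~\ref{thm:blowup} with $r=3q+3$, $\kappa=10^5q$ and
$\delta=1/300$. As $q$ is bounded, a single constant $\xi$ suffices for all
values of $q$. This embeds $T-X$ into $D[V']$ with $Y_{x,i}$ mapped onto
$V_{x,i}\subseteq N(\varphi(x))$, which completes $\varphi$. \qed

\section{Asymptotically optimal codes}\label{sec:rate}

In this section we prove the first part of Theorem~\ref{thm:rate}.

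\subsection{Outline of the proof}

We divide most of $V$ into blocks of bounded size, and a message $s$ assigns
a bit to each of these vertices. The codeword $D(s)$ is essentially the cut
defined by $s$, plus random noise which cannot distinguish between vertices
in the same block. Two vertices of one block with different bits then form
a dominating edge, and both have degree about $n/2$. A small set $W$ raises
both degrees above $n/2$. An even smaller set $R$ supplies further vertices
which are adjacent to both and have independent neighbourhoods.
Lemma~\ref{lem:structure} records these properties, and in
Section~\ref{sec:embed} we use them to embed the tree.

\subsection{Constants}

We may assume that $\eps<\frac12$. Set
\begin{gather*}
  L=\Big\lceil\frac8\eps\Big\rceil,\qquad
  \delta=\frac\eps{4L},\qquad
  \gamma=\frac\delta{10^5},\qquad
  r=25\Big\lceil\frac L{\gamma^2}\Big\rceil,\\
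  \theta=\frac\gamma{100},\qquad
  \kappa=\frac{\theta\delta}{10},\qquad
  \eta=\frac{\kappa\theta}5\,.
\end{gather*}
Note that $\gamma\le\eps/(6\cdot10^6)$. Next choose a power of two $k$, a
real $\sigma>0$ and an integer $K$ with
\[ 1/n\ll1/K\ll\sigma\ll1/k\ll\eta,\,1/r\,. \]
Implicit constants in this section may depend on all parameters except $n$.

\subsection{The construction}

\textbf{Groups and blocks:}
We partition $V$ into the following \emph{groups}, ordered as listed.
\begin{itemize}
\item The \emph{auxiliary groups} $R_{g,j}$, for $g\in[k]$ and
  $j\in[r+12]$, have size $\lfloor n/(k^2(r+12))\rfloor$ each.
\item The \emph{message groups} $U_1,\dots,U_k$ have size
  $L\lfloor(1-\eps/4)n/(kL)\rfloor$ each.
\item The \emph{spare groups} $W_1,\dots,W_k$ share the remaining vertices
  as equally as possible.
\end{itemize}
Let $R$, $U$ and $W$ be the respective unions. The set $R$ and all groups
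have size at most $n/k$. For a group $\Gamma$ let $\Later(\Gamma)$ be the
union of the message and spare groups that come after $\Gamma$. We split
each message group into cyclically ordered \emph{blocks} of size $L$, and
write $u^+$ for the successor of $u$ in its block. Every vertex of $W$ is a
block by itself. The block containing $v$ is denoted by $b(v)$.

Let $(h_{gi})$ be the Sylvester--Hadamard matrix of order $k$. It has
operator norm $\sqrt k$, and each row has at least $k/2$ entries $+1$. We
say that $U_g$ is \emph{linked} with all groups $R_{g,j}$, and with those
$W_i$ for which $h_{gi}=+1$. The spare groups linked with $U_g$ contain at
least $\eps n/10$ vertices in total.

\smallskip
\textbf{Messages:}
A block is \emph{mixed} for $s\in\F_2^U$ if $s$ is not constant on it. The
set $\mathcal B$ of vectors with fewer than $\delta n$ mixed blocks has size
at most $4^{n/L}2^{L\delta n}\le2^{\eps n/2}$. As in the Gilbert--Varshamov
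bound, let $\cS$ be a maximal subspace with $\cS\cap\mathcal B=\{0\}$. Then
$\cS+\mathcal B=\F_2^U$, and so
\[ \dim\cS\ge|U|-\eps n/2\ge(1-\eps)n\,. \]
We extend every $s\in\cS$ by zero to all of $V$.

\smallskip
\textbf{Codewords:}
Take independent uniformly random linear functionals on $\cS$, one called
$f(\Gamma,b)$ for each group $\Gamma$ and each block
$b\subseteq\Later(\Gamma)$, and one called $f(uv)$ for each pair $uv$ in
$R$. We use the same symbols for their values at $s$. Consider distinct
vertices $u\in\Gamma$ and $v\in\Gamma'$, where the group $\Gamma$ does not
come after $\Gamma'$. The pair $uv$ is an edge of $D(s)$ if and only if the
following element of $\F_2$ equals $1$.
\begin{enumerate}[label=(\roman*)]
\item $f(uv)$, if $u,v\in R$.
\item $s(w)+s(w^+)$, if $\Gamma$ and $\Gamma'$ are linked, where $w$ is the
  end of $uv$ that lies in $U$.
\item $s(u)+s(v)$, if $\Gamma=\Gamma'$ is not auxiliary.
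\item $s(u)+s(v)+f(\Gamma,b(v))$, in all other cases.
\end{enumerate}
The map $s\mapsto D(s)$ is linear. Let $D_0(s)$ be $D(s)$ without the edges
inside $R$.

\subsection{The structure of a codeword}

For sets $N_i$ and an index set $J$ we write $N_J:=\bigcup_{i\in J}N_i$.

\begin{lem}\label{lem:structure}
The functionals can be chosen so that the following holds for every non-zero
$s\in\cS$, with $D=D(s)$ and $D_0=D_0(s)$. There are a message group $U^*$,
disjoint non-empty sets $H_1,\dots,H_{14}\subseteq V$, and sets
$N_1,\dots,N_{14}\subseteq V$ with these properties.
\begin{enumerate}[label=(D\arabic*)]
\item\label{D1} In $D$, every vertex of $H_i$ is adjacent to all of $N_i$
  and has at least $\sigma n$ neighbours in $H_j$ for each $j\ne i$.
\item\label{D2} We have $N_1\cup N_2=V$. For $i\in\{1,2\}$ and
  $J\subseteq\{3,\dots,14\}$,
  \[ |V\setminus N_J|\le\big(2^{-|J|}+4\gamma\big)n
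     \quad\text{and}\quad
     |V\setminus N_{J\cup\{i\}}|\le
     \big(2^{-|J|}(\tfrac12-\tfrac\eps{25})+4\gamma\big)n\,. \]
\item\label{D3} In $D_0$, every vertex $v$ has degree at least $\delta n$.
  It has at least $\delta n/5$ neighbours in $N_i$, unless $i\in\{1,2\}$
  and $v\in U^*\cap N_i$.
\item\label{D4} Any two disjoint sets of size at least $\eta n$ are joined
  by an edge of $D_0$.
\item\label{D5} There is a partition of $V$ into $O(1)$ \emph{cells} such
  that vertices in the same cell have the same neighbourhood in $D_0$, and
  $U^*$ and all $N_i$ are unions of cells.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $s\ne0$. The values of the functionals are then independent uniform
bits. For a group $\Gamma$ define
\[ Z(\Gamma):=\{v\in\Later(\Gamma):s(v)+f(\Gamma,b(v))=1\}\,. \]
For a set $\cG$ of groups, let $\cA(\cG)$ be the algebra of subsets of $V$
generated by all groups, the set $\{u:s(u)=1\}$, the set
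$\{u\in U:s(u)\ne s(u^+)\}$, and the sets $Z(\Gamma)$ with $\Gamma\in\cG$.
This algebra has $O(1)$ members. By rules (ii)--(iv),
\begin{equation}\label{eq:algebra}
  N_{D_0}(v)\in\cA(\{\Gamma\})\qquad\text{for every }v\in\Gamma\,.
\end{equation}

We call a group $\Gamma$ \emph{biased} if there are a set $\cG$ of at most
$12$ other groups and a set $A\in\cA(\cG)$ with $A\subseteq\Later(\Gamma)$
such that
\[ \big||A\cap Z(\Gamma)|-\tfrac12|A|\big|>\gamma n\,. \]
We then say that $\cG$ is a \emph{witness} for $\Gamma$. We call a block
$b\subseteq U_g$ \emph{unbalanced} if
\[ \Big|\sum_{i<g}\Big(\big|\{u\in U_i:s(u)+f(U_i,b)=1\}\big|
   -\tfrac12|U_i|\Big)\Big|>\gamma n\,. \]

\begin{claim}
With probability $1-o(2^{-n})$ we have \ref{D4} as well as the following.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Fewer than $r$ groups are biased.
\item\label{R2} Fewer than $\delta n/8$ blocks are unbalanced.
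\item\label{R3} For each auxiliary group $\Gamma$, fewer than $\sqrt n$
  vertices of $R$ have fewer than $|\Gamma|/3$ neighbours in $\Gamma$ in
  the graph $D$.
\end{enumerate}
\end{claim}

\begin{proof}[Proof of Claim]
For \ref{D4} it suffices to consider disjoint sets
$X,Y\subseteq V\setminus R$ of size at least $\eta n/2$. At most $n^2/k$
pairs in $X\times Y$ fall under rule (iii). The number of pairs between
$X\cap U$ and $Y\cap W$ that fall under rule (ii) is
\[ \sum_{g,i}\frac{1+h_{gi}}2\,|X\cap U_g|\,|Y\cap W_i|
   \le\frac12|X\cap U|\,|Y\cap W|+\frac{n^2}{2\sqrt k}\,, \]
and the same holds with $X$ and $Y$ exchanged. So at least $\eta^2n^2/10$
pairs fall under rule (iv). Each bit $f(\Gamma,b)$ occurs in at most $Ln/k$
pairs. Hence the absence of edges between $X$ and $Y$ prescribes at least
$\eta^2kn/(10L)\ge5n$ bits, and there are at most $4^n$ choices of $X$
and~$Y$.

For \ref{R1}, suppose that $r$ groups are biased, fix a witness for each,
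and join each group to the members of its witness. The resulting graph is
$24$-degenerate. So we find $r/25$ biased groups none of which lies in the
witness of another. There are $O(1)$ choices for these groups and their
witnesses. Fix one, and condition on the bits $f(\Gamma',\cdot)$ of all other
groups $\Gamma'$. This determines the algebras of the witnesses. The events
that the chosen groups are biased with the chosen witnesses are now
independent. By Hoeffding's inequality, applied block by block, each has
probability $O(e^{-2\gamma^2n/L})$. Thus \ref{R1} fails with probability
$O(e^{-2n})$.

Blocks are unbalanced independently, each with probability at most
$2e^{-2\gamma^2k}$. So \ref{R2} fails with probability at most
$2^n(2e^{-2\gamma^2k})^{\delta n/8}\le4^{-n}$. Finally, if \ref{R3} fails,
then some set $X\subseteq R$ of size $\lceil\sqrt n\,\rceil$ sends at most
$|X||\Gamma|/3$ edges to $\Gamma\setminus X$. This has probability
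$e^{-\Omega(n^{3/2})}$.
\end{proof}

By a union bound we can fix the functionals so that the conclusions of the
claim hold for all $s\ne0$. The rest of the proof is deterministic.

\smallskip
\textbf{Dominating edges:}
In each mixed block $b$ choose vertices $p=p(b)$ and $q=q(b)$ with
\[ s(p)=0,\quad s(p^+)=1,\quad s(q)=1,\quad s(q^+)=0\,. \]
They are adjacent by (iii). A vertex whose group is linked with the group of
$b$ is adjacent to both, by (ii). Any other vertex is adjacent to exactly
one of them, by (iii) and (iv). In particular,
\begin{equation}\label{eq:dominate}
  \text{every vertex has a $D_0$-neighbour in every mixed block.}
\end{equation}

\smallskip
\textbf{Choosing the sets:}
List the mixed blocks in the order of their groups and consider the first
$\lceil\delta n/3\rceil$ of them. By \ref{R1} and \ref{R2}, at least
$\delta n/8$ of these are balanced and lie in unbiased groups. Among those,
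at least $\sigma n$ lie in a single group $U^*=U_g$ and have the same bits
$f(\Gamma,b)$ for all earlier groups $\Gamma$. Let $H_1$ consist of their
vertices $p(b)$, and $H_2$ of their vertices $q(b)$. For $i\in\{1,2\}$ all
vertices of $H_i$ have the same neighbourhood, which we call $N_i$. Then
$N_1\cup N_2=V$ and
\begin{equation}\label{eq:N12}
  N_1\supseteq Z(U^*)\,,\qquad N_2\supseteq\Later(U^*)\setminus Z(U^*)\,.
\end{equation}
Moreover, at least $\delta n/2$ mixed blocks lie in $\Later(U^*)$.

By \ref{R1} there are twelve unbiased auxiliary groups
$\Gamma_3,\dots,\Gamma_{14}$ linked with $U^*$. All vertices of $\Gamma_i$
have the same neighbourhood in $D_0$, which we call $N_i$. It contains
$H_1\cup H_2$ and agrees with $Z(\Gamma_i)$ outside $U^*$. Obtain $H_i$ from
$\Gamma_i$ by deleting the $O(\sqrt n)$ vertices that are exceptional in
\ref{R3} for some group. As $H_1$ and $H_2$ are completely joined, this
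gives \ref{D1}. For \ref{D5}, classify the vertices by their group and their
neighbourhood in $D_0$, and use~\eqref{eq:algebra}.

\smallskip
\textbf{Verifying \ref{D2}:}
Let $i\in\{1,2\}$. The set $N_i$ contains the spare groups linked with
$U^*$, which have at least $\eps n/10$ vertices. Up to an error of
$\gamma n$ it contains half of the other vertices in $\Later(U^*)$, because
$U^*$ is unbiased. Up to the same error it contains half of the vertices in
earlier message groups, because our blocks are balanced. Therefore
\[ |V\setminus N_i|\le\tfrac12\big(1-\tfrac\eps{10}\big)n+2\gamma n
   +|R|+|U^*|\le\big(\tfrac12-\tfrac\eps{25}\big)n\,. \]
Now let $J\subseteq\{3,\dots,14\}$, let $j\ge3$ be an index outside $J$, and
let $A$ be $V\setminus N_J$ or $V\setminus N_{J\cup\{i\}}$.
By~\eqref{eq:algebra}, $A\setminus R$ lies in $\cA(\cG)$ for a set $\cG$ of
at most $12$ groups other than $\Gamma_j$. Since $\Gamma_j$ is unbiased,
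\[ |A\setminus N_j|\le\tfrac12|A|+\gamma n+|R|+|U^*|
   \le\tfrac12|A|+2\gamma n\,. \]
Both bounds in \ref{D2} follow by induction on $|J|$.

\smallskip
\textbf{Verifying \ref{D3}:}
By~\eqref{eq:dominate}, every vertex $v$ has at least $\delta n$ neighbours
in $U$, and at least $\delta n/2$ neighbours in the message groups after
$U^*$. Let $i\ge3$. If $v\in\Gamma_i$, then all its $D_0$-neighbours lie in
$N_i$. Otherwise, by~\eqref{eq:algebra} and since $\Gamma_i$ is unbiased, at
least $\delta n/2-\gamma n-|U^*|$ of them do.

Now let $i\in\{1,2\}$. If $v\notin U^*$, then \eqref{eq:algebra},
\eqref{eq:N12} and the fact that $U^*$ is unbiased give at least
$\delta n/4-\gamma n$ neighbours in $N_i$. If $v\in U^*\setminus N_i$, then
by (iii) the message $s$ takes the same value at $v$ as on $H_i$. By (iv),
all neighbours of $v$ in later message groups then lie in $N_i$.
\end{proof}

\subsection{Embedding the tree}\label{sec:embed}

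Let $D$ be as in Lemma~\ref{lem:structure}, and let $T$ be an $n$-vertex
tree with $\Delta(T)\le(\frac12+\gamma)n$. We show that $D$ contains $T$.
This implies that $s\mapsto D(s)$ is injective and proves the first part of
Theorem~\ref{thm:rate}.

\smallskip
\textbf{Preparing $T$:}
By Lemma~\ref{lem:tree} there is a set $S$ of at most $3n/K$ vertices which
has the properties in part (ii) of that lemma, and for which all components
of $T-S$ have at most $K$ vertices. Give each $x\in S$ the weight
$|N_T(x)\setminus S|/n$. The total weight is at most $1$.

We partition $S$ into stable sets. Each vertex of weight at least
$\frac1{10}$ forms a set by itself. Within each of the two colour classes of
$T$ we greedily collect the other vertices of $S$ into sets of weight in
$[\frac1{10},\frac15)$, and one last set of weight less than $\frac1{10}$.
This gives at most $12$ sets, each of weight at most $\frac12+\gamma$. Among
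the sets of weight at least $\frac1{10}$, the heaviest gets the \emph{label}
$1$ and the second heaviest the label $2$, as far as they exist. All other
sets get distinct labels from $\{3,\dots,14\}$. Let $I_0\subseteq\{1,2\}$
record which of the first two labels are used, and put
$I:=\{0\}\cup I_0\cup\{3,\dots,14\}$.

A vertex of $S$ gets the label of its set. A vertex of $T-S$ gets the label
of its neighbour in $S$, or the label $0$ if it has none. Then every edge of
$T-S$ has an end with label $0$. Let $w_in$ be the number of vertices of
$T-S$ with label $i$, and write $w_J:=\sum_{i\in J}w_i$. These vertices will
be embedded into $A_i$, where
\[ A_0:=V\setminus(U^*\cap N_{I_0})\qquad\text{and}\qquad
   A_i:=N_i\quad\text{for }i\in I\setminus\{0\}\,. \]
By \ref{D3}, for all $i,j\in I$ with $0\in\{i,j\}$,
\begin{equation}\label{eq:degrees}
  \text{every vertex of $A_i$ has at least $\delta n/5$ $D_0$-neighbours in
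  $A_j$.}
\end{equation}

\begin{claim}
For every non-empty $J\subseteq I$ we have $A_J=V$ or
$|A_J|\ge(w_J+\gamma)n$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that $0\in J$. If $I_0\subseteq J$, then $A_J=V$. Otherwise
$w_J\le\frac9{10}$, while $|A_J|\ge n-n/k$. So let $0\notin J$. As
$N_1\cup N_2=V$, we may assume that $J$ contains at most one of the labels
$1$ and $2$. With $j:=|J\setminus\{1,2\}|$ we assert that
\begin{equation}\label{eq:demand}
  w_J\le\begin{cases}
    j/(j+2)&\text{if }J\cap\{1,2\}=\emptyset,\\
    1-2^{-j}(\frac12-\gamma)&\text{if }J\cap\{1,2\}=\{i\}.
  \end{cases}
\end{equation}
If $I_0\ne\{1,2\}$, then $w_3+\dots+w_{14}<\frac15$ and~\eqref{eq:demand} is
immediate. If $I_0=\{1,2\}$, then none of $w_3,\dots,w_{14}$ exceeds
$\min\{w_1,w_2\}$. This gives the first bound. In the second case it gives
\[ w_J\le w_i+\frac j{j+1}(1-w_i)=1-\frac{1-w_i}{j+1}\,, \]
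which suffices because $w_i\le\frac12+\gamma$ and $j+1\le2^j$.

Now compare~\eqref{eq:demand} with \ref{D2}, recalling that $j\le12$. In the
first case $|A_J|/n-w_J\ge\frac2{j+2}-2^{-j}-4\gamma\ge\gamma$. In the second
case $|A_J|/n-w_J\ge2^{-12}\eps/25-5\gamma\ge\gamma$.
\end{proof}

\textbf{The greedy part:}
Adjacent vertices of $S$ have different labels and $|S|<\sigma n$. So
\ref{D1} allows us to embed the forest $T[S]$ greedily, sending vertices with
label $i$ into $H_i$. It remains to embed $T-S$ into the unused vertices so
that label $i$ goes into $A_i$. The edges between $S$ and $T-S$ are then
present by \ref{D1}.

The \emph{type} of a component of $T-S$ is its isomorphism class as a tree
with labels. There are $O(1)$ types. Those that occur fewer than $\sqrt n$
times account for $O(\sqrt n)$ vertices, and we embed these components
greedily using~\eqref{eq:degrees}. Let $V'$ be the set of vertices that are
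still unused, so that $|V\setminus V'|\le4n/K$. Put $A_i':=A_i\cap V'$. By
\ref{D2} and the definition of $A_0$ we have $|A_i'|\ge n/3$. Let $n_i$ be
the number of unembedded vertices with label $i$. From now on we ignore
labels with $n_i=0$.

\smallskip
\textbf{A fractional assignment:}
We next find probability measures $\mu_i$ on $A_i'$ such that
\begin{equation}\label{eq:mu}
  \sum_in_i\mu_i(v)=1\ \text{ for }v\in V'\,,\qquad
  \frac\theta n\le\mu_i(v)\le\frac1{\theta n}\ \text{ for }v\in A_i'\,.
\end{equation}
Give each vertex of $V'$ capacity $1$. We have to distribute the amount
$n_i$ over $A_i'$, for each $i$. First spread $\min\{n_i,\theta n\}$ evenly
over $A_i'$. As there are at most $15$ labels, each vertex receives at most
$45\theta<1$.

Consider a non-empty set $J$ of labels. If $A_J=V$, then the remaining
capacity of $A'_J$ equals the total amount that remains to be distributed.
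Otherwise, by the claim, this capacity is at least
$(w_J+\gamma)n-4n/K-15\theta n\ge w_Jn$. Hence the distribution can be
completed. It fills every vertex, because $\sum_in_i=|V'|$.

Let $n_i\mu_i(v)$ be the amount with label $i$ at $v$. The initial even
spread gives $\mu_i(v)\ge\theta/n$ on $A_i'$. If $n_i\le\theta n$, then
$\mu_i$ is uniform and $\mu_i(v)\le3/n$. Otherwise
$\mu_i(v)\le1/n_i\le1/(\theta n)$. This proves~\eqref{eq:mu}.

\smallskip
\textbf{Rounding:}
Fix a representative $F$ of each remaining type, and let $m_F\ge\sqrt n$ be
the number of components of this type. For a vertex $x$ of $F$ with label
$i$ write $\mu_x:=\mu_i$. Form a matrix with one row for each vertex $x$ of
each representative $F$, one column for each cell $Q$, and entries
$m_F\mu_x(Q)$. Its row sums are the numbers $m_F$, and by~\eqref{eq:mu} its
column sums are the numbers $|Q\cap V'|$.

Rounding this matrix yields a partition of $V'$ into sets $V_x$ with
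$|V_x|=m_F$, such that $|V_x\cap Q|$ differs from $m_F\mu_x(Q)$ by less than
$1$ for every cell $Q$. Since each $A_i$ is a union of cells, we have
$V_x\subseteq A_i$ whenever $x$ has label $i$. Moreover,
\begin{equation}\label{eq:round}
  |V_x\cap Y|=\big(\mu_x(Y)+o(1)\big)m_F
  \qquad\text{for every union of cells }Y.
\end{equation}

\smallskip
\textbf{Perfect matchings:}
Let $xy$ be an edge of a representative $F$. We show that $D_0[V_x,V_y]$ has
a perfect matching. Neighbourhoods in $D_0$ are unions of cells. So
by~\eqref{eq:degrees}, \eqref{eq:mu} and~\eqref{eq:round} this bipartite
graph has minimum degree at least
\[ \big(\theta(\delta/5-4/K)-o(1)\big)m_F\ge\kappa m_F\,. \]
If Hall's condition fails, then there are $X\subseteq V_x$ and
$Y\subseteq V_y$ with $|X|+|Y|>m_F$ and no edge between them. The minimum
degree forces $|X|,|Y|\le(1-\kappa)m_F$, and hence $|X|,|Y|>\kappa m_F$.

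Let $X^*$ and $Y^*$ be the unions of the cells that meet $X$ and $Y$,
respectively. By \ref{D5} there is still no edge of $D_0$ between them.
By~\eqref{eq:round} both $\mu_x(X^*)$ and $\mu_y(Y^*)$ are at least
$\kappa/2$. So~\eqref{eq:mu} gives
$|X^*|,|Y^*|\ge\kappa\theta n/2=\frac52\eta n$. These two sets therefore
have disjoint subsets of size at least $\eta n$, contradicting \ref{D4}.

Choose such a matching for every edge of $F$. As $F$ is a tree, their union
consists of $m_F$ disjoint copies of $F$, in each of which $x$ lies in
$V_x$. We embed the components of type $F$ onto these copies. Doing this for
all types completes the embedding of $T$. \qed

\section{Optimality}\label{sec:opt}

We now prove the upper bounds. Let $\cC$ be a $\cT$-code, where all members
of $\cT$ have maximum degree at least $n-1-t$. For each pair
$\{G,G'\}\subseteq\cC$ we fix a vertex that misses at most $t$ vertices in
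$G+G'$, and call it the \emph{hub} of the pair. If this hub is $v$, then
$r_v(G)$ and $r_v(G')+\one$ are at Hamming distance at most $t$. Fixing $G$
and using Fact~\ref{fact:rows}, we obtain
\begin{equation}\label{eq:ball}
  |\cC|\le1+n\sum_{i\le t}\binom{n-1}i\,.
\end{equation}
Together with Hoeffding's inequality this gives the second part of
Theorem~\ref{thm:rate}.

\paragraph{General growth.}

The bound~\eqref{eq:ball} is also strong enough for Theorem~\ref{thm:order}.

\begin{proof}[Proof of Theorem~\ref{thm:order}]
Here $d=t+1$. By~\eqref{eq:ball} we have $M(T)\le n(en/d)^d$. This is at
most $(2n/d)^{3d}$, because $n\le(2n/d)^d$ and $en/d\le(2n/d)^2$.

For the lower bound let $\gamma<\frac12$ be given by Theorem~\ref{thm:rate}
for $\eps=\frac14$. If $t>(\frac12-\gamma)n$, then $M(T)\ge2^{3n/4}$ and we
are done. Otherwise $d\le n/2$, and we apply Proposition~\ref{prop:lower}.
Set $j:=\lceil\beta d/4\rceil$. Since $\alpha\ge t/2$ we have
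$j-1\le\alpha/2$, and so
\[ M(T)\ge m\binom m{j-1}\ge\binom mj\ge\Big(\frac mj\Big)^j\,. \]
If $j=1$, then $d\le4/\beta$ and $M(T)\ge m$ suffices. If $j\ge2$, then
$j\le\beta d/2$ and $m/j\ge n/d\ge(2n/d)^{1/2}$. Thus
$M(T)\ge(2n/d)^{\beta d/8}$.
\end{proof}

\paragraph{Linear growth.}

For $t=1$ the bound~\eqref{eq:ball} is quadratic, and we need a finer
argument. For a subset $B$ of the hypercube, let $e(B)$ be the number of
pairs in $B$ at Hamming distance one, which we call \emph{edges}. Let
$\dim B$ be the number of coordinates that are not constant on $B$.

\begin{lem}\label{lem:cube}
Let $K\ge8$. Every subset $A$ of a hypercube contains disjoint sets
$B_1,\dots,B_p$, where possibly $p=0$, such that $|B_j|>K\dim B_j>0$ for all
$j$ and
\[ e(A)\le(4\log_2K+10)|A|+\frac1K\sum_{j}|B_j|^2\,. \]
\end{lem}

\begin{proof}
Start with the single part $A$. As long as some part $B$ satisfies
$2\le|B|\le K\dim B$, split it in two according to a non-constant coordinate
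that cuts the fewest edges of $B$. Such a split cuts at most
$e(B)/\dim B\le Ke(B)/|B|$ edges. The cut edges form a matching, so their
number is also at most the size of the smaller side. In the end we are left
with singletons and with sets $B_j$ as in the statement. These satisfy
$e(B_j)\le\frac12|B_j|\dim B_j\le|B_j|^2/(2K)$.

Say that a split has \emph{level} $i$ if its smaller side, with ties broken
arbitrarily, has size in $[2^i,2^{i+1})$. All later splits inside that side
have lower level. So the smaller sides of the splits of level $i$ are
disjoint. Hence there are at most $2^{-i}|A|$ such splits, and together they
cut at most $|A|$ edges.

For large $i$ we need a better bound. The splits of level $i$ with
$e(B)\le2^{i/2}|B|$ cut at most $2^{-i/2}K|A|$ edges in total. The parts $B$
with $e(B)>2^{i/2}|B|$ that occur in the process are nested or disjoint, so
they cover at most $2^{-i/2}e(A)$ points. Thus the other splits of level $i$
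cut at most $2^{-i/2}e(A)$ edges.

Let $i_0:=\lceil2\log_2K\rceil$, so that $\sum_{i\ge i_0}2^{-i/2}\le4/K$.
The total number of edges that are cut is at most
\[ i_0|A|+\frac4K\big(K|A|+e(A)\big)\le(2\log_2K+5)|A|+\frac12e(A)\,. \]
All other edges lie inside the sets $B_j$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:upper}
If $t\le1$, then $|\cC|\le2500\,n$.
\end{prop}

\begin{proof}
We may assume that $|\cC|\ge2$. Say that a set $U\subseteq V$ \emph{serves} a
family $\cY\subseteq\cC$ with $|\cY|\ge2$ if at least half of the pairs in
$\cY$ have their hub in $U$. Choose such $U$ and $\cY$ with
$\rho:=|\cY|/|U|$ as large as possible. Since $V$ serves $\cC$, we have
$|\cC|\le\rho n$. We may assume that $\rho\ge2$, and we set $m:=|\cY|$ and
$K:=4\rho$.

For $v\in U$ let $p_v$ be the number of pairs in $\cY$ with hub $v$. Let
$q_v$ be the number of pairs $\{G,G'\}\subseteq\cY$ whose hub misses $v$ in
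$G+G'$. Every hub misses at most one vertex, and so
\begin{equation}\label{eq:sums}
  \sum_{v\in U}p_v\ge\frac{m^2}8\qquad\text{and}\qquad
  \sum_{v\in U}q_v\le\frac{m^2}2\,.
\end{equation}

Fix $v\in U$ and let $A:=r_v(\cY)\cup(r_v(\cY)+\one)$. If $\{G,G'\}$ has hub
$v$, then $r_v(G)$ and $r_v(G')+\one$ are equal or form an edge of $A$. By
Fact~\ref{fact:rows} this ordered pair of points determines $G$ and $G'$.
Hence $p_v\le m+2e(A)$.

Apply Lemma~\ref{lem:cube} to $A$ and consider one of the sets $B_j$. Let
$\cY_j$ be the larger of the two families $\{G\in\cY:r_v(G)\in B_j\}$ and
$\{G\in\cY:r_v(G)+\one\in B_j\}$. Let $U_j$ consist of $v$ and the
coordinates that are not constant on $B_j$. Then
\[ |\cY_j|\ge\tfrac12|B_j|>2\rho\dim B_j\ge\rho|U_j|\,. \]
By the maximality of $\rho$, the set $U_j$ does not serve $\cY_j$. So at
least $|\cY_j|^2/8\ge|B_j|^2/32$ pairs $\{G,G'\}\subseteq\cY_j$ have a hub
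$u\notin U_j$. For such a pair, $r_v(G)$ and $r_v(G')$ agree in the
coordinate $u$. This means that $u$ misses $v$ in $G+G'$, so the pair is
counted by $q_v$. Every graph lies in at most two of the families $\cY_j$.
Therefore $\sum_j|B_j|^2\le64q_v$. With $|A|\le2m$ we conclude that
\[ p_v\le(16\log_2K+41)m+\frac{128}Kq_v\,. \]
Summing over the $m/\rho$ vertices of $U$ and using~\eqref{eq:sums} yields
\[ \frac18\le\frac{16\log_2(4\rho)+57}\rho\,, \]
which implies $\rho<2500$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Clearly $M(\cT)\ge M(T)$ for every $T\in\cT$. So the first statement follows
from Propositions~\ref{prop:lower} and~\ref{prop:upper}. For the second, let
$T\in\cT$ have maximum degree $n-1-t$ with $t\ge2$, and let $\gamma$ be as
in the proof of Theorem~\ref{thm:order}. If $t=2$, we use
Proposition~\ref{prop:broom}. If $3\le t\le(\frac12-\gamma)n$, then
$\alpha\ge2$ and Proposition~\ref{prop:lower} gives $M(T)=\Omega(n^2)$. For
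larger $t$, Theorem~\ref{thm:rate} gives $M(T)\ge2^{3n/4}$.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{Trees with a given number of leaves}

\begin{proof}[Proof of Theorem~\ref{thm:leaves}]
Let $C:=2/\xi$, with $\xi$ as in Theorem~\ref{thm:exact}. Take a path on
$n-\ell$ vertices and attach $\ell$ leaves to it as evenly as possible, with
at least one at each end. The resulting tree lies in $\cT_\ell$ and has
maximum degree at most $3+n/(C\log n)\le\xi n/\log n$. The result follows
from Theorem~\ref{thm:exact} and Fact~\ref{fact:rows}.
\end{proof}

\subsection{Polynomial growth}

To count close pairs in the hypercube we use a standard compression
argument. Sharper estimates of this kind are due to Rashtchian and
Raynaud~\cite{RR}.

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
For these trees $\alpha=t$. So Proposition~\ref{prop:lower} gives
$M(T)=\Omega(n^{s+1})$, where $s:=\lfloor t/2\rfloor$.

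Conversely, let $\cC$ be a $\{T\}$-code of size $M$, with hubs as in
Section~\ref{sec:opt}. Some vertex $v$ is the hub of at least $\binom M2/n$
pairs. So the set $A:=r_v(\cC)\cup(r_v(\cC)+\one)$ contains at least that
many ordered pairs of points, possibly equal, at distance at most $t$.

View $A$ as a family of sets. For an element $u$, replace every $a\in A$ by
$a\setminus\{u\}$ unless this set is already present. This does not decrease
the number of such pairs. To see this, divide $A$ into fibres according to
$a\setminus\{u\}$. Two fibres at distance less than $t$ contribute the
product of their sizes. Two fibres at distance exactly $t$ contribute at
most the smaller of their sizes, with equality after the replacement.

By repeating this step we may assume that $A$ is closed under taking
subsets. Its members then have size at most $\log_2|A|$. If
$|a\triangle a'|\le t$, then one of $a\setminus a'$ and $a'\setminus a$ has
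size at most $s$. Therefore
\[ \frac1n\binom M2\le2|A|\,\big(1+\log_2|A|\big)^t\,n^s\,. \]
We have $|A|\le2M$, and $\log M=O(\log n)$ by~\eqref{eq:ball}. Hence
$M=O(n^{s+1}\log^tn)$.
\end{proof}

\end{document}
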